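\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We determine the fluctuations of the eigenvalue counting function for two families of random fractals. For Cantor strings with Beta$(\alpha,\alpha)$ weights we show that there is a single critical value $\alpha_c\in(59,60)$, the same for every dimension of the boundary. Below it the remainder is Gaussian and obeys a law of the iterated logarithm, at it the variance acquires a logarithm, and above it the remainder is almost surely a log-periodic oscillation with a non-zero random amplitude. This proves two conjectures of Charmoy, Croydon and Hambly. We also answer their question on the Brownian continuum random tree, by showing that the variance in its spectral central limit theorem is positive. More generally, for every stable tree we obtain a non-degenerate central limit theorem, a law of the iterated logarithm and an expansion of the mean with bounded error. The main tool is a limit theorem for conservative branching processes whose characteristics may depend on all descendants.
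\end{abstract}

\title[Sharp fluctuations for the spectra of random fractals]{Sharp fluctuations for the spectra of\\ random Cantor strings and stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Weyl's law gives the leading term of the eigenvalue counting function of a Laplacian. For a smooth domain the next term typically measures the boundary. This remains true for open subsets of the line with Minkowski measurable fractal boundary \cite{LP}, and for random recursive versions of such sets \cite{HL}. There is also a Weyl law for certain spaces that are themselves random fractals, among them the Brownian continuum random tree (CRT) and the stable trees \cite{CH08,CH10}. In the random setting one then wants to know the size and nature of what is left when the deterministic terms are removed. Charmoy, Croydon and Hambly \cite{CCH} studied this for two models, and in each they left part of the answer open. We complete it here.

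The first model is a fractal string. Fix $\alpha>0$ and $\gamma\in(0,1)$, and let $T$ have the Beta$(\alpha,\alpha)$ law. From $[0,1]$ keep two end intervals of lengths $T^{1/\gamma}$ and $(1-T)^{1/\gamma}$, leaving an open gap of length $S=1-T^{1/\gamma}-(1-T)^{1/\gamma}$. Repeat this independently inside every interval kept. Let $N_{\gamma,\alpha}(\lambda)$ count the Dirichlet eigenvalues up to $\lambda$ of the union of all the gaps. With $\zeta$ the Riemann zeta function, put
\begin{equation}\label{psibeta}
\psi(s)=2\E T^s=\frac{\Gamma(2\alpha+1)\Gamma(\alpha+s)}{\Gamma(\alpha+1)\Gamma(2\alpha+s)},\qquad
C=\frac{\zeta(\gamma)\E S^\gamma}{\pi^\gamma\psi'(1)}>0,
\end{equation}
and consider the remainder
\[\mathcal R(\lambda)=\pi^{-1}\lambda^{1/2}-C\lambda^{\gamma/2}-N_{\gamma,\alpha}(\lambda).\]
Theorem 1.1 of \cite{CCH} concerns integer $\alpha$. It gives a central limit theorem (CLT) for $\mathcal R$ when $\alpha\le59$. For $60\le\alpha\le80$ and $\gamma=1/2$ it shows that $\E\mathcal R$ has an oscillating term too large for that CLT to hold. Both parts rest on numerical root finding. In the remark after that theorem it is conjectured that the oscillation occurs for all $\alpha\ge60$ and all $\gamma$, and that its exponent, which should tend to $\gamma/2$ as $\alpha\to\infty$, also bounds $\mathcal R$ almost surely. We prove both conjectures in a stronger form.

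\begin{theorem}\label{string}
There is an $\alpha_c\in(59,60)$ such that the following hold as $\lambda\to\infty$, for all real $\alpha>0$ and all $\gamma\in(0,1)$.

(i) If $\alpha<\alpha_c$, there is a $\sigma>0$ such that $\lambda^{-\gamma/4}\mathcal R(\lambda)\to N(0,\sigma^2)$ in distribution and, for either sign,
\[\limsup_{\lambda\to\infty}\frac{\pm\mathcal R(\lambda)}{\sqrt{2\lambda^{\gamma/2}\log\log\lambda}}=\sigma\quad\text{a.s.}\]

(ii) If $\alpha=\alpha_c$, then $\mathcal R(\lambda)/\sqrt{\lambda^{\gamma/2}\log\lambda}\to N(0,\sigma^2)$ in distribution for some $\sigma>0$.

(iii) If $\alpha>\alpha_c$, the equation $\psi(s)=1$ has a unique root $\theta$ of largest real part in the open upper half-plane, and $\eta(\alpha):=\Re\theta\in(1/2,1)$. There are a constant $B\neq0$, an $\epsilon>0$ and a complex random variable $W$, with $\E W=1$ and $\bp(W=0)=0$, such that
\[\mathcal R(\lambda)=\Re\big(BW\lambda^{\gamma\theta/2}\big)+O\big(\lambda^{\gamma\eta(\alpha)/2-\epsilon}\big)\quad\text{a.s.\ and in }L^2.\]
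In particular $\E\mathcal R(\lambda)$ oscillates at order $\lambda^{\gamma\eta(\alpha)/2}$, and $\lambda^{-\gamma/4}\mathcal R(\lambda)$ is not tight. Moreover $\eta(\alpha)\to1$ as $\alpha\to\infty$.
\end{theorem}

The second model of \cite{CCH} is the Brownian CRT. A CLT is proved there for its counting function, but whether the limiting variance is positive is left open. The CRT is the case $\alpha=2$ of the $\alpha$-stable trees, $\alpha\in(1,2]$. For these, Croydon and Hambly \cite{CH10} proved a Weyl law with error $O(\lambda^{1/(2\alpha-1)+\epsilon})$, in mean and in probability, and they anticipated fluctuations with exponent $1/(2\alpha-1)$. We find that the true exponent is strictly smaller whenever $\alpha<2$.

\begin{theorem}\label{tree}
Let $N_\T$ be the eigenvalue counting function of the $\alpha$-stable tree, $\alpha\in(1,2]$, and let $\gamma=\alpha/(2\alpha-1)$. There are constants $C_0>0$, $\sigma>0$ and $C_1\geq0$, with $C_1>0$ exactly when $\alpha<2$, such that as $\lambda\to\infty$:

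(i) $\E N_\T(\lambda)=C_0\lambda^\gamma+C_1\lambda^{1-\gamma}+O(1)$;

(ii) $\Var N_\T(\lambda)\sim\sigma^2\lambda^\gamma$, and $\lambda^{-\gamma/2}(N_\T(\lambda)-C_0\lambda^\gamma)\to N(0,\sigma^2)$ in distribution;

(iii) almost surely, for either sign,
\[\limsup_{\lambda\to\infty}\frac{\pm(N_\T(\lambda)-C_0\lambda^\gamma)}{\sqrt{2\lambda^\gamma\log\log\lambda}}=\sigma.\]
\end{theorem}

\begin{remark}
(1) For strings with $\alpha>\alpha_c$ we also describe what remains after all the large oscillations are subtracted; see Theorem~\ref{full}. We do not prove a law of the iterated logarithm (LIL) in the case where the variance has a logarithm.

(2) For $\alpha=2$, part (i) of Theorem~\ref{tree} is in \cite{CH10}, and part (ii), without the positivity of $\sigma$, is in \cite{CCH}.
\end{remark}

A trichotomy like that of Theorem~\ref{string} was found by Janson and Neininger \cite{JN} for the size of a fragmentation tree, and the transition between $59$ and $60$ is familiar from generalised quicksort \cite{ChH}. Iksanov, Kolesko and Meiners \cite{IKM24} proved a CLT with random oscillating centring for general branching processes with independent characteristics. The general form of the distributional limits for strings should be credited to these works. What Theorem~\ref{string} adds is the location of the roots for every $\alpha$, the non-vanishing of the amplitude for every $\gamma$, and the almost sure statements. The amplitude contains a factor $\zeta(\gamma\theta)$, so its non-vanishing is a real issue: zeros of $\zeta$ can remove oscillations from a spectrum \cite{LM}.

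The CLT of \cite{IKM24} has been extended to characteristics depending on a fixed number of generations \cite{BOC}. For trees the dependence extends through all generations, as is permitted in \cite{CCH}, and when $\alpha<2$ each individual also has infinitely many children. We therefore prove a limit theorem suited to this situation. Deducing an LIL from a rate in a conditional CLT is a known strategy for branching processes \cite{As77,IKM21}. Here the counting function is not adapted to the branching filtration, and we use chaining and Slepian's inequality in its implementation.

Theorem~\ref{tree} needs three further ingredients. We cut the tree at one branch point, rather than along a spine as in \cite{CH10}, which keeps the characteristic bounded. An exact cancellation then removes the term of order $\lambda^{1/(2\alpha-1)}$. Finally, positivity of the variance comes from H\'ajek's projection inequality \cite{Ha}, applied to many small subtrees.

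Section~\ref{sec2} contains the general limit theorem. We treat strings in Section~\ref{sec3} and trees in Section~\ref{sec4}.

\subsection*{Notation}
The letters $c$ and $c_p$ denote positive constants that may change from line to line, and $\|\cdot\|_p$ is the norm of $L^p(\bp)$. The Mellin transform of $f$ is $f^*(s)=\int_0^\infty f(x)x^{-s-1}dx$.

\section{Limit theorems for conservative branching processes}\label{sec2}

\subsection{Setting and statement}
Let $\Delta=(\Delta_i)_{i\ge0}$ be a random sequence of non-negative numbers with sum $1$. Zero entries are omitted from all sums. Attach i.i.d.\ copies $\Delta^v$ of $\Delta$ to the finite words $v$ in non-negative integers, with $\Delta^\emptyset=\Delta$. Put $D_\emptyset=1$, $D_{vi}=D_v\Delta_i^v$ and $\F_n=\sigma(\Delta^v:|v|<n)$. This is a general branching process with birth times $-\log D_v$. Write
\[\psi(s)=\E\sum_i\Delta_i^s,\qquad \K f(x)=\E\sum_if(x\Delta_i),\]
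so that $(\K f)^*=\psi f^*$. Let $\Delta_*$ be a size-biased pick from $\Delta$.

\begin{condition}\label{condA}
The variable $\Delta_*$ has a density, and $\sum_i\Delta_i^{1-\epsilon}$ has moments of all orders for some $\epsilon>0$.
\end{condition}

We assume this throughout. Then $\psi$ is finite and strictly decreasing on $[1-\epsilon,\infty)$, with $\psi(1)=1$. Set $\mu_1=-\psi'(1)$.

By a \emph{recursive process} we mean a real jointly measurable function $Y(x)$ of $x>0$ and of the whole family $(\Delta^w)_w$. We write $Y_v$ for the same function of $(\Delta^{vw})_w$. The centred process and its characteristic are
\[Z(x)=Y(x)-\E Y(x),\qquad \chi(x)=Z(x)-\sum_iZ_i(x\Delta_i).\]

\begin{condition}\label{condB}
There is an $\epsilon>0$ such that, for every $p\ge2$:

(a) $\E|Y(x)|^p/x^{1+\epsilon}$ is bounded on $(0,x_0]$ for each $x_0<\infty$;

(b) $|\E Y(x)|+\|\chi(x)\|_p\le c_px^{(1-\epsilon)/2}$ for $x\ge1$.

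\noindent In addition:

(c) there are $K\ge1$ and a random variable $\Xi\ge0$ with moments of all orders such that $Y(x)+\Xi x^K$ is non-decreasing on $[1,\infty)$.
\end{condition}

By (a), the series defining $\chi$ converges in $L^2$, and $\|\chi(x)\|_2^2\le cx^{1+\epsilon}$ for $x\le1$. Put $\tilde Y(t)=e^{-t/2}Y(e^t)$.

\begin{theorem}\label{general}
Under Conditions \ref{condA} and \ref{condB} there are $\sigma\ge0$, $\delta>0$ and a centred stationary Gaussian process $G$ of variance $\sigma^2$ such that:

(i) as $x\to\infty$, $\Var Y(x)=\sigma^2x+O(x^{1-\delta})$ and $\|Y(x)\|_p=O(x^{1/2})$ for all $p$;

(ii) the finite-dimensional distributions of $\tilde Y(t+\cdot)$ converge to those of $G$ as $t\to\infty$;

(iii) if $\sigma>0$, then $\limsup_{x\to\infty}\pm Y(x)/\sqrt{2x\log\log x}=\sigma$ almost surely.
\end{theorem}

\subsection{Renewal estimates and covariances}
Let $U$ be the renewal measure of the random walk with steps distributed as $-\log\Delta_*$. The step law has a density and an exponential moment. Stone's decomposition (\cite{St}; see \cite[Section VII.2]{As03}) therefore gives, on $[0,\infty)$,
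\begin{equation}\label{stone}
U(ds)=\mu_1^{-1}ds+U'(ds),\qquad \int e^{\delta s}|U'|(ds)<\infty,
\end{equation}
for all small $\delta>0$. Fix such a $\delta<1/2$, at most half of the $\epsilon$ in each of our two conditions.

\begin{lemma}\label{renewal}
If $f(x)/x^{1+\delta}$ is bounded on bounded intervals, then $f=\sum_{n\ge0}\K^n(f-\K f)$. If $|r(x)|\le L\min(x^{1+\delta},x^{1-\delta})$, then
\[\Big|\sum_{n\geq0}\K^nr(x)-\mu_1^{-1}r^*(1)x\Big|\le cLx^{1-\delta},\qquad x>0.\]
\end{lemma}

\begin{proof}
The first claim holds because $\K^nf(x)=O(\psi(1+\delta)^n)$ for fixed $x$. For the second, let $\tilde r(t)=e^{-t}r(e^t)$. Size-biasing gives
\begin{equation}\label{many}
e^{-t}\sum_n\K^nr(e^t)=\int\tilde r(t-s)U(ds).
\end{equation}
Now use \eqref{stone} and $|\tilde r(t)|\le Le^{-\delta|t|}\leq Le^{-\delta t}$.
\end{proof}

Iterating the definition of $\chi$ gives
\begin{equation}\label{cut}
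Z(x)=\sum_{|v|=n}Z_v(xD_v)+R_n(x),\qquad R_n(x)=\sum_{k<n}\sum_{|v|=k}\chi_v(xD_v).
\end{equation}
Given $\F_k$, the terms $\chi_v(xD_v)$ with $|v|=k$ are independent and centred. Under Condition~\ref{condB} we have $\|\chi(y)\|_2^2\le cy^{1-\delta}$ for all $y$. Hence
\begin{equation}\label{Rn}
\|R_n(x)\|_2\le c\,x^{(1-\delta)/2}\psi(1-\delta)^{n/2}.
\end{equation}

\begin{lemma}\label{cov}
Under Condition~\ref{condB} there is a bounded function $\varrho$ such that, uniformly in $h\ge0$ and $x>0$,
\[e^{-h/2}\E Z(x)Z(e^hx)=\varrho(h)x+O(x^{1-\delta}).\]
Moreover $\varrho(h)\to0$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Call the left side $V_h(x)$. Conditional independence of the $Z_i$ given $\Delta$ shows that $r_h=V_h-\K V_h$ is given by
\begin{equation}\label{rh}
r_h(x)=e^{-h/2}\E\big[\chi(x)Z(e^hx)+Z(x)\chi(e^hx)-\chi(x)\chi(e^hx)\big].
\end{equation}
We first bound $V_0$. Let $F(x)=\sup_{1\le y\le x}V_0(y)/y$, which is finite. For $y\le x$ we have $|r_0(y)|\le c(1+F(x)^{1/2})\min(y^{1+\delta},y^{1-\delta})$. Since $\K^nr_0(y)$ involves only the values of $r_0$ on $(0,y]$, Lemma~\ref{renewal} gives $F(x)\le c(1+F(x)^{1/2})$. So $F$ is bounded, and
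\[\|Z(x)\|_2\le c\min(x^{1/2+\delta},x^{1/2}),\qquad \|\chi(x)\|_2\le c\min(x^{1/2+\delta},x^{1/2-\delta}).\]
It follows that $|r_h(x)|\le c\min(x^{1+\delta},x^{1-\delta})$ uniformly in $h$. Lemma~\ref{renewal} now gives the expansion, with $\varrho(h)=\mu_1^{-1}r_h^*(1)$.

If $\xi\in L^2(\F_n)$, then $\E\xi Z(y)=\E\xi R_n(y)=o(y^{1/2})$ as $y\to\infty$. Such $\xi$ are dense in $L^2(\F_\infty)$, so $y^{-1/2}Z(y)\to0$ weakly in that space. Thus the first term of \eqref{rh} tends to $0$ as $h\to\infty$. The other two do so by Condition~\ref{condB}(b). Dominated convergence finishes the proof.
\end{proof}

We define $\sigma^2=\varrho(0)$. The kernel $\varrho(|s-t|)$ is a limit of covariance kernels, and we let $G$ be a centred Gaussian process with this covariance.

\subsection{Moments and oscillations}

\begin{lemma}\label{moments}
Let $w:[1,\infty)\to[1,\infty)$ be such that $x^{\delta-1}w(x)$ is non-decreasing. Let $Z$ be a centred recursive process whose moments are locally bounded in $x$. Suppose that for every $p\geq2$,
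\[\E|Z(x)|^p\le A_px\quad(x\le1),\qquad \|Z(x)\|_2^2+\|\chi(x)\|_p^2\le A_pw(x)\quad(x\ge1).\]
Then $\|Z(x)\|_p^2\le c_pw(x)$ for $x\ge1$, where $c_p$ depends only on $p$, $(A_q)_q$, $\delta$ and the law of $\Delta$.
\end{lemma}

\begin{proof}
We use induction on even $p\ge4$. Let $M_j(x)=\E|Z(x)|^j$ and $Q=\sum_i\Delta_i^{1-\delta}\geq 1$. For $2\le j\le p-2$, $x\geq1$ and $y\le x$, the induction hypothesis gives $M_j(y)\le c(y/x)^{1-\delta}w(x)^{j/2}$. When $y\le1$ this uses $w(x)\ge x^{1-\delta}$. Expand the $p$th power of a sum of conditionally independent centred variables, passing to the infinite sum by Fatou's lemma. This gives
\[\E\Big[\Big(\sum_iZ_i(x\Delta_i)\Big)^p\,\Big|\,\Delta\Big]\le\sum_iM_p(x\Delta_i)+cQ^{p/2}w(x)^{p/2}.\]
Choose $q>1$ with $q\psi((1-\delta)p/2)<1$. Using $|y+z|^p\le q|y|^p+c|z|^p$ we get $M_p\le q\K M_p+cw^{p/2}$ on $[1,\infty)$. Let $F(x)=\sup_{1\le y\le x}M_p(y)/w(y)^{p/2}$. Splitting $\K M_p(y)$ according to whether $y\Delta_i\ge1$ yields
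\[F(x)\le q\psi((1-\delta)p/2)F(x)+c.\]
As $F(x)$ is finite, it is bounded.
\end{proof}

Lemma~\ref{cov}, and Lemma~\ref{moments} with $w(x)=x$, prove Theorem~\ref{general}(i).

\begin{lemma}\label{osc}
Under Condition~\ref{condB} there is a $\nu>0$ such that for all large $p$, all $t_0\ge1$ and all $l\in(0,1]$,
\[\Big\|\sup_{t_0\le t\le t_0+l}|\tilde Y(t)-\tilde Y(t_0)|\Big\|_p\le c_p\big(l^{\nu/2}+e^{-\delta t_0/4}\big).\]
\end{lemma}

\begin{proof}
Let $h\in(0,1]$ and $s(h)=2(\varrho(0)-\varrho(h))\geq0$. By Lemma~\ref{cov},
\[\Var(\tilde Y(t+h)-\tilde Y(t))=s(h)+O(e^{-\delta t}).\]
The function $M(t)=Y(e^t)+\Xi e^{Kt}$ is non-decreasing for $t\geq0$. So, for $t_1\ge0$,
\[\int_{t_1}^{t_1+1}(M(t+h)-M(t))^2dt\le h\,(M(t_1+2)-M(t_1))^2.\]
Taking expectations and returning to $\tilde Y$ gives $\int_{t_1}^{t_1+1}\|\tilde Y(t+h)-\tilde Y(t)\|_2^2dt\le che^{2Kt_1}$. Hence $s(h)\le c(he^{2Kt_1}+e^{-\delta t_1})$. Optimising over $t_1$ shows that $s(h)\le ch^\nu$, where $\nu=\delta/(2K+\delta)$.

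Apply Lemma~\ref{moments} to $e^{-h/2}Z(e^hx)-Z(x)$, with $w(x)=s(h)x+x^{1-\delta}$. Its hypotheses hold uniformly in $h$, so
\[\|\tilde Y(t+h)-\tilde Y(t)\|_p\le c_p(h^{\nu/2}+e^{-\delta t/2}),\qquad t\geq0.\]
Divide $[t_0,t_0+l]$ into $2^J$ equal parts, with $J=\lceil(K+1)t_0/\log2\rceil$. By dyadic chaining, the maximum of $|\tilde Y(t)-\tilde Y(t_0)|$ over the division points has $L^p$ norm at most
\[c_p\sum_{j=0}^J2^{j/p}\big((l2^{-j})^{\nu/2}+e^{-\delta t_0/2}\big)\le c_p\big(l^{\nu/2}+e^{-\delta t_0/4}\big),\]
provided $p>\max(2/\nu,4(K+1)/\delta)$. Between two adjacent division points, monotonicity of $M$ keeps $\tilde Y$ within $ce^{-t_0}(\Xi+\max|\tilde Y|)$ of the interval spanned by its values at those points. The maximum here is over the division points, so this error is $O(e^{-t_0})$ in $L^p$.
\end{proof}

\subsection{Gaussian approximation and the law of the iterated logarithm}

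\begin{proposition}\label{gauss}
Under Condition~\ref{condB} there is a $\delta'>0$ with the following property. If $t_1,\dots,t_d\ge t_0\ge1$, and all partial derivatives of $f:\mathbb R^d\to\mathbb R$ of orders $1,2,3$ are bounded by $1$, then
\[\big|\E f\big((\tilde Y(t_j))_j\big)-\E f\big((G(t_j))_j\big)\big|\le cd^3e^{-\delta't_0}.\]
\end{proposition}

\begin{proof}
For $|v|=n$ let $\xi_v=(e^{-t_j/2}Z_v(e^{t_j}D_v))_{j\le d}$. By \eqref{cut}, \eqref{Rn} and Condition~\ref{condB}(b), replacing $(\tilde Y(t_j))_j$ by $\sum_v\xi_v$ costs at most $cde^{-\delta t_0/2}\psi(1-\delta)^{n/2}$.

Given $\F_n$, the $\xi_v$ are independent and centred. By Lemma~\ref{cov}, $\xi_v$ has covariances
\[D_v\varrho(|t_j-t_k|)+O(e^{-\delta t_0}D_v^{1-\delta}).\]
Since $\E|Z(y)|^3\le c(y+y^{3/2})$, each of its coordinates has third absolute moment at most $c(D_v^{3/2}+e^{-t_0/2}D_v)$. Following Lindeberg, replace the $\xi_v$ one at a time by $D_v^{1/2}G_v$, where the $G_v$ are independent copies of $(G(t_j))_j$. As $\sum_vD_v=1$, the resulting sum has the law of $(G(t_j))_j$. By Taylor's formula the expected total cost is at most
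\[cd^3\big(e^{-\delta t_0}\psi(1-\delta)^n+\psi(3/2)^n+e^{-t_0/2}\big).\]
Take $n=\lceil c't_0\rceil$ with $c'>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Part (ii) follows from Proposition~\ref{gauss}, so only (iii) remains. Fix $\eta\in(0,1)$.

For the upper bound, divide $[k,k+1]$ into $\lceil k^\eta\rceil$ equal intervals. Let $u_k=\sigma\sqrt{2(1+2\eta)\log k}$. Proposition~\ref{gauss}, applied to a smoothed indicator, gives
\[\bp(|\tilde Y(t)|>u_k+1)\le 2k^{-1-2\eta}+ce^{-\delta'k}\]
at each division point $t$. By Lemma~\ref{osc}, the probability that $\tilde Y$ moves by more than $1$ within a given interval is at most $c_pk^{-\eta\nu p/2}$. For large $p$, both bounds are summable over all the intervals. By the Borel--Cantelli lemma, $\limsup_t|\tilde Y(t)|/\sqrt{2\log t}\le\sigma\sqrt{1+2\eta}$ almost surely.

For the lower bound, choose $L\geq1$ with $\varrho(h)\le\eta\sigma^2$ for $h\ge L$. By Slepian's inequality, $\max_{k<j\le2k}G(jL)$ stochastically dominates
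\[\sigma\big(\sqrt\eta\,\mathcal N_0+\sqrt{1-\eta}\max_{1\le j\le k}\mathcal N_j\big),\]
where the $\mathcal N_j$ are independent standard normal variables. So it exceeds $u_k'+1$ with probability tending to $1$, where $u_k'=(1-\eta)\sigma\sqrt{2\log k}$. Take a translate $\varphi$ of a fixed smooth $[0,1]$-valued function, equal to $1$ on $(-\infty,u_k']$ and to $0$ on $[u_k'+1,\infty)$. Proposition~\ref{gauss} with $f(z)=\prod_j\varphi(z_j)$ shows that
\[\bp\Big(\max_{k<j\le2k}\tilde Y(jL)>u_k'\Big)\to1.\]
These events therefore occur infinitely often, almost surely. The same argument applies to $-\tilde Y$. Now let $\eta\to0$.
\end{proof}

\section{Spectrum of random Cantor strings with beta weights}\label{sec3}

In this section $\Delta=(T,1-T)$. Condition~\ref{condA} holds, and $\psi$ is given by \eqref{psibeta}. By Stirling's formula $\psi(s)=O(|s|^{-\alpha})$ on $\Re s\ge0$, so $\psi=1$ has only finitely many roots there.

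\subsection{The characteristic equation}

\begin{lemma}\label{roots}
The roots of $\psi(s)=1$ in $\Re s\ge1/2$ are simple. They consist of $1$ and a possibly empty list of pairs $\theta_k,\bar\theta_k$, with $\Im\theta_k>0$ and $1>\Re\theta_1>\Re\theta_2>\cdots$. There is an $\alpha_c\in(59,60)$ such that the list is empty for $\alpha<\alpha_c$, while $\Re\theta_1=1/2$ for $\alpha=\alpha_c$ and $\Re\theta_1>1/2$ for $\alpha>\alpha_c$. For $\alpha\ge\alpha_c$ we have $\Im\theta_1<10$, and $\theta_1\to1+2\pi i/\log2$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the curve $|\psi|=1$.} Let $\Psi=\Gamma'/\Gamma$. Then $\psi=e^{-\Phi}$, where
\[\Phi(s)=\int_\alpha^{2\alpha}\big(\Psi(a+s)-\Psi(a+1)\big)\,da.\]
The reflection formula gives $\Re\Psi'(\frac12+it)=\pi^2/(2\cosh^2\pi t)>0$. Since $\Psi'$ vanishes at infinity in $\Re z\ge1/2$, the minimum principle gives $\Re\Psi'>0$ there. Also $\Psi'(z)=\sum_{n\geq0}(z+n)^{-2}$ has negative imaginary part in the open first quadrant. So on $\Re s\ge1/2$ we have $\Re\Phi'>0$, and $\Im\Phi'<0$ if $\Im s>0$. In particular the roots are simple.

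Write $\Phi(\frac12+it)=P(\alpha,t)+iI(\alpha,t)$. Both $P$ and $I$ are strictly increasing in $t\ge0$, and $P$ goes from a negative value to $\infty$. Let $t_*$ be its zero. The set $\{\Re\Phi=0,\ \Re s\ge1/2,\ \Im s\ge0\}$ is an arc $\xi(t)+it$, $0\le t\le t_*$, starting from $1$. Along it,
\[\xi'=\Im\Phi'/\Re\Phi'<0,\qquad \tfrac{d}{dt}\Im\Phi=|\Phi'|^2/\Re\Phi'>0.\]
The $\theta_k$ are the points of this arc where $\Im\Phi=2\pi k$. This proves the ordering. It also shows that the three cases of the lemma correspond to $I(\alpha,t_*)$ being less than, equal to, or greater than $2\pi$.

\emph{Step 2: estimates.} For $\Re z>0$ we have
\[\Psi(z+\tfrac12)=\log z+r(z),\qquad r(z)=\int_0^\infty\Big(\frac1y-\frac1{2\sinh(y/2)}\Big)e^{-zy}dy,\]
and the bracket lies in $(0,y/24]$. Hence
\begin{equation}\label{phiprime}
\Big|\Phi'(\tfrac12+z)-\log\frac{2\alpha+z}{\alpha+z}\Big|\le\frac1{32\alpha^2},\qquad\Re z\ge0.
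\end{equation}
Next, $P(\alpha,t)=\int_\alpha^{2\alpha}k(a,t)\,da$, where
\begin{align*}
k(a,t)&=\Re\Psi(a+\tfrac12+it)-\Psi(a+1)\\
&=\tfrac12\log(1+t^2/a^2)-\log(1+\tfrac1{2a})+\Re r(a+it)-r(a+\tfrac12).
\end{align*}
Use the alternating bounds for the logarithms, together with $-t^2y^2/2\le\cos ty-e^{-y/2}\le y/2$. This gives
\begin{equation}\label{kbound}
-\frac1{24a^3}-\frac{t^2}{8a^4}\le k(a,t)-\Big(\frac{4t^2+1}{8a^2}-\frac1{2a}-\frac{t^4}{4a^4}\Big)\le\frac1{24a^3}+\frac{t^6}{6a^6}.
\end{equation}
Integrating over $[\alpha,2\alpha]$ and inserting the values of $t$, we obtain
\begin{align}
\alpha P(\alpha,9.064)&\ge20.601-0.34658\alpha-\frac1{64\alpha}-\frac{496}{\alpha^2},\label{lower}\\
\alpha P(\alpha,9.11)&\le20.811-0.34657\alpha+\frac1{64\alpha}-\frac{502}{\alpha^2}+\frac{18500}{\alpha^4}.\label{upper}
\end{align}

\emph{Step 3: $\alpha\le59$.} The function $\Phi'(s)=\Psi(2\alpha+s)-\Psi(\alpha+s)$ is the Laplace transform of a positive function. So, for every $\alpha$,
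\[|\Phi'(\tfrac12+it)|\le\Phi'(\tfrac12)=\log2+r(2\alpha)-r(\alpha)<\log2,\]
and $I(\alpha,9.064)<9.064\log2<2\pi$. It is thus enough to show that $P(\alpha,9.064)>0$.

The right side of \eqref{lower} is concave. It exceeds $12$ at $\alpha=10$ and $0.009$ at $\alpha=59$, which settles $10\le\alpha\le59$. For $\alpha\le10$ we show that $k(a,9.064)>0$ whenever $0<a\le20$. Put $z=a+1/2$ and $y=1/z\in[1/21,2]$. Then $\Psi(a+1)-\Psi(z)\le y$, and
\[\Re\Psi(z+it)-\Psi(z)=\sum_{n\ge0}\frac{t^2}{(z+n)((z+n)^2+t^2)}\ge\tfrac12\log(1+t^2y^2).\]
So it suffices that $(e^{2y}-1)/y^2<81$. This function is convex, and is below $45$ at both ends of $[1/21,2]$.

\emph{Step 4: $\alpha\ge59$.} By \eqref{phiprime},
\[I(\alpha,t)\ge t\log2-\frac{t^3}{8\alpha^2}-\frac{t}{32\alpha^2},\]
so $I(\alpha,9.11)>6.287>2\pi$. Hence $I(\alpha,t)=2\pi$ has a unique solution $t(\alpha)\in(9.064,9.11)$. The three cases correspond to $F(\alpha)=P(\alpha,t(\alpha))$ being positive, zero or negative. By Step 3, $F(59)>0$. The right side of \eqref{upper} is below $-0.1$ at $\alpha=60$ and decreases thereafter, so $F<0$ on $[60,\infty)$.

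Let $\alpha\in[59,60]$ and $t\in[9.064,9.11]$. By \eqref{kbound}, $k(\alpha,t)>0>k(2\alpha,t)$, and so $\partial_\alpha P=2k(2\alpha,t)-k(\alpha,t)<0$. With $y=t/\alpha\in[0.15,0.16]$,
\[\partial_\alpha I\ge2\arctan\frac y2-\arctan y-\frac1{16\alpha^2}\ge\frac{y^3}4-\frac{y^5}5-\frac1{16\alpha^2}>0.\]
Thus $t(\alpha)$, and with it $F$, is strictly decreasing on $[59,60]$. We let $\alpha_c$ be the zero of $F$.

Finally, \eqref{phiprime} gives $|\Phi'(\frac12+z)-\log2|\le|z|/(2\alpha)+1/(32\alpha^2)$. For $\xi\in[1/2,1]$ and $\alpha\geq59$ this implies
\[\Im\Phi(\xi+10i)\ge10\log2-\tfrac{55}{118}-0.001>2\pi,\]
whence $\Im\theta_1<10$. It also implies that $2\pi i=\Phi(\theta_1)=(\theta_1-1)\log2+O(1/\alpha)$.
\end{proof}

\subsection{The mean and the first amplitude}
We use the variable $x=(\lambda^{1/2}/\pi)^\gamma$ and set $X(x)=\pi^{-1}\lambda^{1/2}-N_{\gamma,\alpha}(\lambda)$. An interval of length $l$ contributes $\lfloor lx^{1/\gamma}\rfloor$ eigenvalues. The gaps have total length $1$, because $\psi(1/\gamma)<1$. Writing $\{\cdot\}$ for the fractional part, we therefore have
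\[X(x)=\phi(x)+\sum_iX_i(x\Delta_i),\qquad\phi(x)=\{Sx^{1/\gamma}\},\qquad 0\le X(x)\le x^{1/\gamma}.\]
Let $m=\E X$ and $u=\E\phi$. The function $u$ is continuous, with $0\leq u(x)\le\min(1,x^{1/\gamma})$. Hence $m=\sum_n\K^nu$, and this series of continuous functions converges locally uniformly. The classical identity $\int_0^\infty\{y\}y^{-z-1}dy=-\zeta(z)/z$, for $0<\Re z<1$, gives
\[u^*(s)=-\zeta(\gamma s)\E S^{\gamma s}/s,\qquad0<\Re s<1/\gamma.\]
For a root $\theta$ as in Lemma~\ref{roots}, define the amplitude
\[b(\theta)=\frac{\zeta(\gamma\theta)\,\E S^{\gamma\theta}}{\theta\,\psi'(\theta)}.\]
Fix $\kappa\in(0,1/2)$ such that no root has real part in $[\kappa,1/2)$.

\begin{lemma}\label{meanstring}
Uniformly in $x>0$, we have $m(x)=b(1)x+2\sum_k\Re(b(\theta_k)x^{\theta_k})+O(x^\kappa)$.
\end{lemma}

\begin{proof}
Take an integer $j>1/\alpha$. The terms $\K^nu$ with $n<j$ are $O(x^\kappa)$. The sum of the others is continuous and has Mellin transform $u^*\psi^j/(1-\psi)$ on $1<\Re s<1/\gamma$. This is $O(|s|^{-j\alpha})$ at infinity in closed substrips of $0<\Re s<1/\gamma$. Apply Mellin inversion and move the contour to $\Re s=\kappa$. The residue at a root $\theta$ is $b(\theta)x^\theta$.
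\end{proof}

\begin{lemma}\label{amp}
If $\alpha\ge\alpha_c$, then $b(\theta_1)\ne0$ for every $\gamma\in(0,1)$.
\end{lemma}

\begin{proof}
Let $z=\gamma\theta_1$, so that $0<\Re z<1$, $0<\Im z<10$ and $|z|<10.1$. The zeta function has no zero in the critical strip with $|\Im z|<14$ \cite[Chapter XV]{Ti}. It remains to show that $\E S^z\neq0$.

As a function of $T$, the gap $S$ is concave, symmetric about $1/2$, and zero at $0$ and $1$. So $\hat S=S/\max S$ satisfies $1-\hat T\le\hat S\le1$, where $\hat T=|2T-1|$. Therefore
\[|\log\hat S|\le\log(1+\hat T)-\log(1-\hat T^2)\le\hat T+\frac{\hat T^2}{1-\hat T^2}.\]
The variable $\hat T^2$ has the Beta$(1/2,\alpha)$ law. Using log-convexity of $\Gamma$ and $\alpha>59$,
\[\E|\log\hat S|\le\frac{\Gamma(\alpha+1/2)}{\sqrt\pi\,\Gamma(\alpha+1)}+\frac1{2(\alpha-1)}\le\frac1{\sqrt{\pi\alpha}}+\frac1{2(\alpha-1)}<0.083.\]
Since $\Re z>0$ and $\hat S\le1$, we conclude that $|\E\hat S^z-1|\le|z|\,\E|\log\hat S|<1$.
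\end{proof}

\subsection{Fluctuations}
For a root $\theta=\theta_k$, put $\Sigma=T^\theta+(1-T)^\theta-1$. This variable is bounded and centred. It is not almost surely zero, as one sees by letting $T\to0$.

Suppose that $\eta=\Re\theta>1/2$. The martingale $\sum_{|v|=n}D_v^\theta$ has increments $\sum_{|v|=n}D_v^\theta\Sigma_v$. For $p\geq2$, the Marcinkiewicz--Zygmund inequality and Jensen's inequality with weights $D_v$ bound their $p$th moments by
\[c_p\E\Big(\sum_{|v|=n}D_v^{2\eta}\Big)^{p/2}\le c_p\psi\big(1+(2\eta-1)p/2\big)^n.\]
So the martingale converges in every $L^p$. Its limit $W_k$ has mean $1$ and satisfies
\begin{equation}\label{fixed}
W_k=T^\theta W_k'+(1-T)^\theta W_k'',
\end{equation}
where $W_k',W_k''$ are the corresponding limits for the two children. Unless both of these vanish, the right side is zero for at most one value of $T$. Hence $q=\bp(W_k=0)$ satisfies $q=q^2$, and so $q=0$.

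Define
\[Y(x)=X(x)-b(1)x-2\sum_{k:\Re\theta_k>1/2}\Re\big(b(\theta_k)W_kx^{\theta_k}\big).\]
We call $(\alpha,\gamma)$ \emph{exceptional} if some $\theta_k$ has real part $1/2$ and $b(\theta_k)\ne0$.

\begin{theorem}\label{full}
If $(\alpha,\gamma)$ is not exceptional, then $Y$ satisfies the conclusions of Theorem~\ref{general} with $\sigma>0$. If it is exceptional, then $Y(x)/\sqrt{x\log x}\to N(0,\sigma^2)$ in distribution with $\sigma>0$. In both cases $Y(x)=O(x^{1/2+\epsilon})$, almost surely and in $L^2$, for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Condition~\ref{condB}(a) holds because all the exponents subtracted have real part greater than $1/2$. Since $N_{\gamma,\alpha}$ is non-decreasing, (c) holds for $-Y$, with $K=1/\gamma$ and $\Xi=1+2\sum|b(\theta_k)\theta_kW_k|$. Let $g=\E Y$. By \eqref{fixed},
\[\chi(x)=\phi(x)+g(xT)+g(x(1-T))-g(x).\]
This depends only on $T$. So $V(x)=\Var Y(x)$ satisfies $V-\K V=\E\chi^2$.

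In the non-exceptional case $g(x)=O(x^\kappa)$ by Lemma~\ref{meanstring}, so (b) holds. Theorem~\ref{general} applies to $-Y$, and hence its conclusions hold for $Y$, with
\[\sigma^2=\mu_1^{-1}\int_0^\infty\E\chi(x)^2\,x^{-2}dx.\]
For large $x$, the variable $\chi(x)$ is a piecewise continuous function of $T$ with a jump, because $g$ is continuous. Thus $\sigma>0$.

In the exceptional case there is exactly one root $\theta=1/2+i\tau$ with $\tau>0$, and $g(x)=2\Re(b(\theta)x^\theta)+O(x^\kappa)$. For $x\ge1$ this gives $\chi(x)=2\Re(b(\theta)x^\theta\Sigma)+O(x^\kappa)$, and so
\[x^{-1}\E\chi(x)^2=2|b(\theta)|^2\E|\Sigma|^2+2\Re\big(b(\theta)^2\E[\Sigma^2]x^{2i\tau}\big)+O(x^{\kappa-1/2}).\]
By \eqref{stone} and \eqref{many}, $V(x)=\sigma^2x\log x+O(x)$, where $\sigma^2=2\mu_1^{-1}|b(\theta)|^2\E|\Sigma|^2>0$. Lemma~\ref{moments} with $w(x)=x\log(ex)$ gives $\|Z(x)\|_p^2\le c_pw(x)$ for $x\geq1$.

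Now use \eqref{cut} with $n$ fixed. Both $R_n(x)$ and $g(x)$ are $O(x^{1/2})$. Given $\F_n$, the $2^n$ remaining summands are independent. Their variances sum to $(\sigma^2+o(1))x\log x$, and for large $x$ their third absolute moments sum to at most $c(x\log x)^{3/2}\sum_{|v|=n}D_v^{3/2}$. By the Berry--Esseen theorem, the Kolmogorov distance from $Y(x)/\sqrt{x\log x}$ to $N(0,\sigma^2)$ has upper limit at most $c\psi(3/2)^n$. Let $n\to\infty$.

In both cases $\|Y(x)\|_p^2\le c_px\log(ex)$ for $x\geq1$. Divide each $[n,n+1]$ into $\lceil n^K\rceil$ equal parts. Markov's inequality with large $p$ and the Borel--Cantelli lemma give the almost sure bound at the division points. Property (c) extends it to all $x\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{string}]
We have $\mathcal R(\lambda)=X(x)-b(1)x$. If $\alpha\le\alpha_c$, this equals $Y(x)$. By Lemmas~\ref{roots} and \ref{amp}, the parameters are non-exceptional for $\alpha<\alpha_c$ and exceptional for $\alpha=\alpha_c$. Theorem~\ref{full} then gives (i) and (ii), after a change in the value of $\sigma$.

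For $\alpha>\alpha_c$, the same results give the expansion in (iii), with $\theta=\theta_1$, $W=W_1$ and $B=2\pi^{-\gamma\theta_1}b(\theta_1)\neq0$. Along a sequence $\lambda\to\infty$ on which $B\lambda^{\gamma\theta/2}$ is real and positive, $\lambda^{-\gamma\eta(\alpha)/2}\mathcal R(\lambda)$ converges to $|B|\Re W$, which has positive mean. This rules out tightness of $\lambda^{-\gamma/4}\mathcal R(\lambda)$. The limit of $\eta(\alpha)$ is in Lemma~\ref{roots}.
\end{proof}

\section{Spectral limit theorems for stable trees}\label{sec4}

\subsection{The tree and its self-similarity}
From now on $\alpha\in(1,2]$. Put $a=1/\alpha$ and $\beta=1-a$, so that $\gamma=1/(1+\beta)$. Let $(\T,d,\mu,\rho)$ be the $\alpha$-stable tree. It is a compact real tree with root $\rho$, carrying a non-atomic probability measure $\mu$ of full support. Multiplying $d$ by a constant only rescales $\lambda$, so the normalisation is immaterial. The height $H=\sup_yd(\rho,y)$ has moments of all orders \cite{DW}.

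We use the Dirichlet form $\mathcal E$ on $L^2(\mu)$ whose resistance metric is $d$; see \cite{Ki} and \cite[Section 2]{CH10}. Functions in its domain satisfy $|f(y)-f(z)|^2\le d(y,z)\mathcal E(f,f)$, and the energy is additive over subtrees. For a finite set $A$, let $N^A$ be the counting function for $\mathcal E$ restricted to functions vanishing on $A$. Thus $N_\T=N^\emptyset$. By the min-max principle, adding a point to $A$ lowers $N^A(\lambda)$ by $0$ or $1$. If the tree is cut at points of $A$, then the form is a direct sum, and $N^A$ is the sum of the counting functions of the pieces.

If $A\ne\emptyset$, and $(e_k)$ is any $\mathcal E$-orthonormal basis of the restricted domain, then the eigenvalues satisfy
\begin{equation}\label{trace}
\sum_k1/\lambda_k^A=\sum_k\int e_k^2\,d\mu.
\end{equation}
For $A=\{\rho\}$, Bessel's inequality gives $\sum_ke_k(y)^2\le d(\rho,y)$. Hence
\begin{equation}\label{apriori}
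N^{\{\rho\}}(\lambda)\le\lambda H.
\end{equation}

Let $\rho',\rho''$ be independent samples from $\mu$, and let $b$ be the branch point of $\rho,\rho',\rho''$. Let $\T_0,\T_1,\dots$ be the closures of the components of $\T\setminus\{b\}$, the first three containing $\rho,\rho',\rho''$ respectively. Give them the ordered pairs of marks $(\rho,b)$, $(b,\rho')$, $(b,\rho'')$ and, for $i\ge3$, the point $b$ followed by a point sampled from the mass of $\T_i$. Put $\Delta_i=\mu(\T_i)$. We use the following result, due to Aldous \cite{Al} for $\alpha=2$, and obtained from Marchal's growth algorithm by Chee, Rembart and Winkel \cite[Section 3]{CRW} in general.

\begin{proposition}\label{decomp}
After division of distances by $\Delta_i^\beta$ and of masses by $\Delta_i$, the marked trees $\T_i$ are independent copies of $(\T,d,\mu,\rho,\rho')$, independent of $\Delta$. For $\alpha=2$ there are three of them, and $\Delta$ is Dirichlet$(\frac12,\frac12,\frac12)$. For $\alpha<2$ we have $\Delta_{j+2}=\xi P_j$ for $j\geq1$, where $(\Delta_0,\Delta_1,\Delta_2,\xi)$ is Dirichlet$(\beta,\beta,\beta,1-2\beta)$, and $(P_j)$ is an independent Poisson--Dirichlet$(a,1-2\beta)$ sequence.
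\end{proposition}

In particular $\E\Delta_i^s=\beta/(s+\beta)$ for $i\leq2$. A size-biased pick from $(P_j)$ is Beta$(\beta,a+1-2\beta)$ \cite{PY}. So $\Delta_*$ has a density and, for $s>a$,
\begin{equation}\label{psitree}
\psi(s)=\frac{3\beta}{s+\beta}+\frac{\beta(1-2\beta)}{(s-a)(s+\beta)},\qquad\frac1{1-\psi(s)}=\frac{(s-a)(s+\beta)}{(s-1)(s-\beta)}.
\end{equation}
Iterating the decomposition, with a fresh third point in each piece, produces i.i.d.\ sequences $\Delta^v$ and pieces $\T_v$ of mass $D_v$. By induction, each piece meets the rest of the tree only at its two marks. Write $H_v$ for the height of the rescaled piece, and $\ell_v$ for the distance between its marks.

\begin{lemma}\label{endog}
The marked measured tree is almost surely a measurable function of $(\Delta^v)_v$. Also $\bp(H<\epsilon)>0$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
We have $\ell_\emptyset=\sum_{v\in\{0,1\}^n}D_v^\beta\ell_v$ and $\E[\Delta_0^{2\beta}+\Delta_1^{2\beta}]=2/3$. Therefore
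\[\E\Var(\ell_\emptyset\mid\F_n)=(2/3)^n\Var\ell_\emptyset\to0.\]
So $\ell_\emptyset$, and likewise each $\ell_v$, is $\F_\infty$-measurable. The marks of generation $n$ span a tree whose shape is fixed by the labels and whose edge lengths are $D_v^\beta\ell_v$. Place mass $D_v$ at the first mark of $\T_v$. These trees converge to $\T$ in the marked Gromov--Hausdorff--Prokhorov sense, because
\[\E\sum_{|v|=n}(D_v^\beta H_v)^{2/\beta}=\psi(2)^n\E H^{2/\beta}\to0.\]

Let $h_0$ be the essential infimum of $H$. We have $H\le\Delta_0^\beta H_0+\sup_{i\ge1}\Delta_i^\beta H_i$. Consider the event that $\Delta_1,\Delta_2$ are close to $1/2$, that $H_1,H_2$ are close to $h_0$, and that $H_0$ and (if $\alpha<2$) $\sup_jP_j^\beta H_{j+2}$ are below a large fixed constant. By independence it has positive probability. Hence $h_0\le2^{-\beta}h_0$, and so $h_0=0$.
\end{proof}

With $x=\lambda^\gamma$, define
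\[X(x)=N^{\{\rho\}}(\lambda),\qquad X'(x)=N^{\{\rho,\rho'\}}(\lambda).\]
These are recursive processes by Lemma~\ref{endog}, and $0\le N_\T(\lambda)-X(x)\le1$. Passing to the $i$th piece replaces $x$ by $x\Delta_i$, so
\[N^{\{\rho,b\}}(\lambda)=X_0'(x\Delta_0)+\sum_{i\ge1}X_i(x\Delta_i).\]
Both $X(x)-N^{\{\rho,b\}}(\lambda)$ and $X_0-X_0'$ take values in $\{0,1\}$. Consequently
\begin{equation}\label{rectree}
X(x)=\phi(x)+\sum_iX_i(x\Delta_i),\qquad|\phi(x)|\le1,
\end{equation}
even when there are infinitely many pieces.

\subsection{The mean}
Let $m=\E X$ and $u=\E\phi=m-\K m$. By \eqref{apriori}, $m(x)\le cx^{1+\beta}$ and $|u(x)|\le\min(1,cx^{1+\beta})$. Hence $m=\sum_n\K^nu$. By \eqref{psitree},
\[\frac1{1-\psi(s)}=1+\frac{A_0}{s-1}+\frac{A_1}{s-\beta},\qquad A_0=\frac{\beta(1+\beta)}a,\quad A_1=\frac{2\beta(1-2\beta)}a.\]
This identifies the renewal measure, and gives
\[m(x)=u(x)+A_0x\int_0^xu(y)y^{-2}dy+A_1x^\beta\int_0^xu(y)y^{-1-\beta}dy.\]
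Set $C_0=A_0u^*(1)$, $C_1=A_1u^*(\beta)$ and $g(x)=m(x)-C_0x$. Then
\begin{equation}\label{gform}
g(x)=u(x)-A_0x\int_x^\infty u(y)y^{-2}dy+A_1x^\beta\int_0^xu(y)y^{-1-\beta}dy.
\end{equation}

\begin{lemma}\label{meantree}
We have $g(x)=C_1x^\beta+O(1)$ as $x\to\infty$. Here $C_0>0$, and $C_1>0$ if $\alpha<2$, while $C_1=0$ if $\alpha=2$. For $\alpha<2$,
\begin{equation}\label{cancel}
|g(x)|\le c\min(x,x^\beta),\qquad\int_0^\infty g(y)y^{-1-a}dy=0.
\end{equation}
\end{lemma}

\begin{proof}
The expansion and the bound follow from \eqref{gform} and the bounds on $u$. For $\beta<s<1$, Fubini's theorem applied to \eqref{gform} gives
\[g^*(s)=u^*(s)\frac{(s-a)(s+\beta)}{(s-1)(s-\beta)}.\]
When $\alpha<2$ we may take $s=a$, which proves \eqref{cancel}.

It remains to prove that $u^*(\beta)$ and $u^*(1)$ are positive. Let $e(x)=\E[X(x)-X'(x)]$ and $u_2(x)=\E[N^{\{\rho,\rho'\}}(\lambda)-N^{\{\rho,\rho',b\}}(\lambda)]$. Both lie between $0$ and $\min(1,m(x))$. Since
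\[N^{\{\rho,\rho',b\}}(\lambda)=X_0'(x\Delta_0)+X_1'(x\Delta_1)+\sum_{i\ge2}X_i(x\Delta_i),\]
we have $u_2(x)=u(x)-e(x)+2\E e(x\Delta_0)$. Therefore
\[u^*(s)=u_2^*(s)+\frac{s-\beta}{s+\beta}\,e^*(s)\ge u_2^*(s),\qquad\beta\le s\le1.\]
The condition $f(b)=0$ defines a proper closed subspace of the functions vanishing at $\rho,\rho'$. Since $\mu$ has full support, imposing it strictly decreases \eqref{trace}. The two counting functions in the definition of $u_2$ thus differ on an interval, almost surely, and $u_2^*(s)>0$.
\end{proof}

As $\gamma\beta=1-\gamma$, this proves Theorem~\ref{tree}(i).

\subsection{Verification of Conditions \ref{condA} and \ref{condB}}

\begin{lemma}\label{verify}
Condition~\ref{condA} holds, and $Y(x)=X(x)-C_0x$ satisfies Condition~\ref{condB}.
\end{lemma}

\begin{proof}
Part (a) of Condition~\ref{condB} follows from \eqref{apriori}, and (c) holds with $K=1$ and $\Xi=C_0$. By \eqref{rectree},
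\[\chi(x)=\phi(x)+\sum_ig(x\Delta_i)-g(x).\]
If $\alpha=2$, then $g$ is bounded and there are three pieces, so we are done. Suppose that $\alpha<2$, and fix $\kappa$ with $\max(\beta,a/2)<\kappa<1/2$. Then $|g(y)|\le cy^\kappa$ for all $y$. Put $F(x)=\sum_jg(xP_j)$. For (b), it suffices to show that $\|F(x\xi)\|_p\le c_px^\kappa$ for $x\geq1$.

We use \cite[Proposition 21]{PY}. Let $\mathsf G$ be a Gamma$((1-2\beta)/a)$ variable and, given $\mathsf G$, let $(J_j)$ be the points of a Poisson process with intensity
\[\mathsf G\,a\,\Gamma(\beta)^{-1}y^{-1-a}e^{-y}dy.\]
Then $\tau=\sum_jJ_j$ is Gamma$(1-2\beta)$, and $(J_j/\tau)$ is independent of $\tau$ and distributed as $(P_j)$.

For $s>a$, the conditional cumulants of $\sum_jJ_j^s=\tau^s\sum_jP_j^s$ are finite multiples of $\mathsf G$. So $\sum_jP_j^s$ has all moments, which gives Condition~\ref{condA}.

The $k$th conditional cumulant of $F(x\tau)=\sum_jg(xJ_j)$ is
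\[c\,\mathsf G\int_0^\infty g(xy)^ky^{-1-a}e^{-y}dy.\]
For $k\ge2$ this is $O(\mathsf Gx^{k\kappa})$, because $k\kappa>a$. For $k=1$, the cancellation \eqref{cancel} allows us to replace $e^{-y}$ by $e^{-y}-1$. The cumulant is then bounded in modulus by
\[c\,\mathsf Gx^\beta\int_0^\infty y^{\beta-1-a}(1-e^{-y})\,dy,\]
and the integral converges since $0<a-\beta<1$. Hence $\|F(x\tau)\|_p\le c_px^\kappa$ for every $p$ and all $x\geq1$.

Finally, $\xi$ is Beta$(1-2\beta,3\beta)$ and independent of $(P_j)$. Its law has density $ce^t(1-t)^{3\beta-1}\mathbf 1_{t<1}$ with respect to the law of $\tau$, and this density is in $L^q$ of the latter law for some $q>1$. H\"older's inequality gives
\[\|F(x\xi)\|_p\le c_p\|F(x\tau)\|_{pq/(q-1)}\le c_px^\kappa.\qedhere\]
\end{proof}

\subsection{Positivity of the variance}
The rest of the tree can alter the contribution of a piece by at most two. It therefore cannot conceal a change of three or more inside that piece.

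\begin{proposition}\label{positive}
We have $\liminf_{x\to\infty}x^{-1}\Var X(x)>0$.
\end{proposition}

\begin{proof}
Since $X'(z)\to\infty$ almost surely, we can fix $y$ with $p_1=\bp(X'(y/2)\ge3)>0$. By \eqref{apriori} and Lemma~\ref{endog}, $p_0=\bp(X'(y)=0)>0$. By monotonicity,
\begin{equation}\label{range}
\bp(X'(z)=0)\ge p_0,\qquad\bp(X'(z)\ge3)\ge p_1,\qquad z\in[y/2,y].
\end{equation}
For $x>y$, let $\Lambda$ be the set of words $v$ with $0<xD_v\le y$ whose parent $w$ has $xD_w>y$. Let $\mathcal G$ be generated by the sequences $\Delta^w$ of the strict ancestors of the members of $\Lambda$. There are almost surely finitely many such ancestors. Given $\mathcal G$, the families $\omega_v=(\Delta^{vw})_w$, $v\in\Lambda$, are independent copies of the original family.

Let $v\in\Lambda$. Imposing Dirichlet conditions at the two marks of $\T_v$ gives
\[0\le X(x)-X_v'(xD_v)-O_v\le2,\]
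where $O_v$ counts the eigenvalues of the rest of the tree. The rest is obtained by gluing other pieces at their marks, so $O_v$ is conditionally independent of $\omega_v$ given $\mathcal G$. Hence $\Pi_v=\E[X(x)\mid\mathcal G,\omega_v]$ satisfies
\[0\le\Pi_v-X_v'(xD_v)-\E[O_v\mid\mathcal G]\le2.\]
If $xD_v\ge y/2$, then by \eqref{range} two conditionally independent copies of $\Pi_v$ differ by at least $1$ with probability at least $2p_0p_1$. So $\Var(\Pi_v\mid\mathcal G)\ge p_0p_1$.

Given $\mathcal G$, the centred $\Pi_v$ are the projections of $X(x)$ onto mutually orthogonal subspaces. Bessel's inequality therefore gives
\[\Var X(x)\ge p_0p_1\,\E\#\{v\in\Lambda:xD_v\ge y/2\}\ge p_0p_1\frac xy\,\E\sum_{v\in\Lambda}D_v\mathbf 1_{\{xD_v\ge y/2\}}.\]
The last expectation is the probability that the random walk with steps $-\log\Delta_*$ overshoots the level $\log(x/y)$ by at most $\log2$. By the renewal theorem it converges to
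\[\mu_1^{-1}\int_0^{\log2}\bp(-\log\Delta_*>s)\,ds>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
Part (i) follows from Lemma~\ref{meantree}. By Lemma~\ref{verify}, Theorem~\ref{general} applies to $Y(x)=X(x)-C_0x$, and $\sigma>0$ by Proposition~\ref{positive}. Since $|N_\T(\lambda)-X(\lambda^\gamma)|\le1$, parts (ii) and (iii) follow.
\end{proof}

\end{document}
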